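# Engineering Vibrationally Assisted Energy Transfer at the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal vibrations can carry an excitation across an energy gap, but thermal fluctuations usually leave the transfer incomplete. Thermodynamics sets a far more generous limit, and it has been open whether microscopic vibronic models can reach it. We prove that they can, at every temperature, with a time-independent Hamiltonian and weak linear coupling to harmonic modes. For the donor–acceptor model realized with trapped ions, we find the optimal weak-coupling transfer probability and show that one mode attains it. At large detuning, a hot mode on the two-phonon resonance comes close to this optimum in a time quadratic in its occupation number. For a generic aggregate of any size, the attainable population transfers are exactly those obeying detailed balance. It follows that every thermal-operation bound on the yield of transfer between exciton levels is tight, even if the vibrations couple only to the donor.

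## I. Introduction

Energy transfer between molecules is often made possible by vibrations that supply or remove the difference in site energies. Gorman *et al.* [1] isolated this vibrationally assisted energy transfer (VAET) with two trapped ions and one thermal mode. They saw nearly complete transfer with a mode cooled close to its ground state, and damped oscillations with a hot one. Later experiments added structured and multimode environments [2,3], and numerical work explored multiphonon processes [4]. These advances raise the question of how efficient VAET can be at a given temperature.

An upper bound comes from thermal operations, which allow any energy-conserving unitary on the system and an arbitrary heat bath [5,6]. Such bounds have been applied to molecular yields [7,8]. Known ways of saturating them use specially designed joint unitaries [6,9], intensity-dependent couplings [10], or sequences of controlled operations [11].

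Less is known for the static linear couplings found in molecules. Lostaglio, Alhambra, and Perry proved that a resonant Jaynes–Cummings mode falls short even for two levels. They also showed that sequences of ideal two-level operations miss some transfers among three levels [12]. Lautenbacher *et al.* recently posed attainability by explicit environments as an open question, and showed numerically that structured vibrations can exceed the weaker Markovian bound [13].

Here we show that linear vibronic coupling attains the thermal-operation bounds on transfer yields, and we determine exactly which population transfers it can produce. The work is analytical, and it assumes neither a rotating-wave approximation nor a master equation.

The model describes one excitation on $N$ sites and finitely many modes with frequencies $\nu_\ell>0$. With $\hbar=1$,

$$
H=H_S+\sum_\ell \nu_\ell a_\ell^\dagger a_\ell+VB,\qquad B=\sum_\ell g_\ell(a_\ell+a_\ell^\dagger). \tag{1}
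$$

The matrices $H_S$ and $V$ are fixed, real and symmetric, with $\|V\|\le1$. The minimal model of Ref. [1] is the case

$$
H=\frac{\Delta}{2}\sigma_z+\frac J2\sigma_x+\frac\kappa2\sigma_z(a+a^\dagger)+\nu a^\dagger a, \tag{2}
$$

where $\sigma_z=|D\rangle\langle D|-|A\rangle\langle A|$ distinguishes donor from acceptor and $J>0$.

Section II describes the environments we use. Section III states the results, first for two sites and then for aggregates. Section IV discusses their scope. The proofs are in the Supplemental Information.

## II. Implementation of the environment

The modes start in their Gibbs state $\gamma_B$ at inverse temperature $0<\beta<\infty$, uncorrelated with the sites. We choose only their number, frequencies and couplings, and the readout time. In the simulator of Ref. [1], the frequency and coupling of a mode are set by laser detuning and power.

We measure the total coupling by

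$$
\Gamma^2=\operatorname{tr}(\gamma_BB^2)=\sum_\ell g_\ell^2\coth\frac{\beta\nu_\ell}{2}.
$$

The reorganization energy $\Lambda=\sum_\ell g_\ell^2/\nu_\ell$ obeys $\Lambda\le\beta\Gamma^2/2$. Weak coupling means $\Gamma\to0$ with no restriction on time, so it includes strongly non-Markovian dynamics.

Let $|i\rangle$ be the real eigenvectors (excitons) of $H_S$, with energies $E_i$, projectors $P_i$ and Gibbs weights $\gamma_i$. With $U=e^{-iHt}$, the transfer matrix is

$$
T_{ji}=\operatorname{tr}\!\left[P_j\,U(P_i\otimes\gamma_B)U^\dagger\right].
$$

We call a matrix *attainable* if it is a limit of transfer matrices along a sequence of environments and times with $\Gamma\to0$.

Our environments contain two kinds of modes.

A *transfer mode* is tuned slightly off a transition. On exact resonance, the Rabi frequencies $\sqrt1,\sqrt4,\sqrt9,\dots$ are commensurate, so the thermal components cannot all complete their transfer together. An arbitrarily small detuning removes every such relation. The readout time then sets the rotation angles of different Fock states independently. Kronecker's theorem is used in the same way for approximate state transfer in spin chains [14].

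*Register modes* are slow and off resonant. Their thermal occupations split each exciton into many vibronic levels of small statistical weight. Dispersive shifts give the transitions between these levels distinct frequencies, as in photon-number splitting [15]. A transfer mode can therefore exchange one chosen pair of levels and leave the rest alone. Many transfer modes acting together carry out the exchanges within energy shells that underlie the abstract construction of Ref. [6].

## III. Energy transfer dynamics

We begin with two sites and $V=\sigma_z$. The excitation starts on the donor, and $P_{\rm acc}$ is the probability of finding it on the acceptor. Define

$$
\Omega=\sqrt{\Delta^2+J^2},\qquad q=e^{-\beta\Omega},\qquad u=\frac{1+\Delta/\Omega}{2},\qquad v=1-u.
$$

**Result 1.** *As $\Gamma_0\to0$, the supremum of $P_{\rm acc}$ over all times and all environments with $\Gamma\le\Gamma_0$ tends to*

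$$
P^\star=\max_{0\le p\le1}\Big[2uv+p(u-v)(u-qv)+2uv\sqrt{(1-p)(1-qp)}\Big]. \tag{3}
$$

*The single mode of Eq. (2) gives the same limit. With that mode, the probability $p$ of passing from the upper to the lower exciton can be brought arbitrarily close to any value in $[0,1]$.*

For $J\ll|\Delta|$, the optimum approaches $1$ downhill and $e^{-\beta|\Delta|}$ uphill. At high temperature it tends to $\max\{J^2/\Omega^2,\,1-J^2/2\Omega^2\}$, whereas relaxation to equilibrium gives $1/2$.

For the resonant Jaynes–Cummings model, Ref. [12] proves $p\le1-q^3+q^4$ when $q^3\le1/4$. This is $15/16$ at mean occupation $\bar n=1$. Result 1 shows that the obstruction disappears under an arbitrarily small detuning.

Result 1 does not bound the waiting time. The two-phonon resonance gives an explicit time at a small cost in efficiency.

**Result 2.** *In Eq. (2), let $\Delta>0$, $\nu=\Omega/2$ and $\lambda=\kappa/\nu>0$, and let the mode have mean occupation $\bar n$. Set*

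$$
w=\frac{9\Delta^2}{9\Delta^2+4J^2},\qquad t=\frac{12\pi\,\Omega}{\lambda^2J\sqrt{9\Delta^2+4J^2}}. \tag{4}
$$

*Then*

$$
\sqrt{P_{\rm acc}}\ \ge\ u\sqrt{w\left[1-\frac1{4(\bar n+1)}\right]}-12\lambda\sqrt{\bar n+6}-330\,\frac\Omega J\,\lambda^2(\bar n+6)^2. \tag{5}
$$

Taking $\lambda$ to be a sufficiently small multiple of $1/(\bar n+6)$ puts the last two terms below any fixed tolerance. The time is then $t=O((\bar n+6)^2)$.

For the values $\{J,\Delta\}=2\pi\times\{1.30,4.56\}$ kHz of Ref. [1], the leading term of Eq. (5) corresponds to $P_{\rm acc}>0.88$ at $\bar n=5$ and $P_{\rm acc}>0.92$ as $\bar n\to\infty$. The high-temperature optimum for these values is $P^\star\approx0.96$.

The mechanism is that $\sqrt{(n+1)(n+2)}$ lies close to a half-integer for every $n$. This is known from the two-photon Jaynes–Cummings model [16,17]. Equation (5) establishes it for the linear coupling of Eq. (2), including Stark shifts and all higher orders. The effect requires quantized vibrations even when $\bar n\gg1$, since the average of $\sin^2(\pi x)$ over a continuous exponential distribution never exceeds $1/2$.

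We now turn to aggregates. Call $(H_S,V)$ *generic* if

1. the differences $E_i-E_j$ with $i\ne j$ are all distinct;
2. $V_{ij}\ne0$ for $i\ne j$;
3. the diagonal elements $V_{ii}$ are distinct.

For vibrations on the donor alone, $V=2|D\rangle\langle D|-1$. Conditions 2 and 3 then say that the weights $|\langle D|i\rangle|^2$ are nonzero and distinct. All three conditions hold for almost every $H_S$.

**Result 3.** *(a) For every environment, at any coupling strength and any time,*

$$
\sum_{i,j}\left(\sqrt{T_{ji}\gamma_i}-\sqrt{T_{ij}\gamma_j}\right)^2\le4\beta\Lambda. \tag{6}
$$

*(b) For a generic aggregate, a stochastic matrix is attainable if and only if it obeys detailed balance, $T_{ji}\gamma_i=T_{ij}\gamma_j$.*

*(c) If the couplings $g_\ell$ may be switched once during the evolution, a generic aggregate attains every stochastic matrix with $T\gamma=\gamma$.*

Thermal operations act on populations through stochastic matrices with $T\gamma=\gamma$ [5,6]. One switch therefore reproduces all of their population dynamics. For yields, no switch is needed.

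**Corollary.** *For a generic aggregate, any initial mixture of excitons and any set of target excitons, time-independent Hamiltonians (1) with arbitrarily weak coupling come arbitrarily close to the largest target population allowed by thermal operations.*

For example, take three levels with $\gamma_0\ge\gamma_1+\gamma_2$. A static harmonic environment can send both upper levels to the lowest one with probability arbitrarily close to one. This is the transfer that Ref. [12] shows cannot be composed from two-level thermal operations.

## IV. Conclusions and outlook

The loss of efficiency seen in VAET with hot vibrations is not intrinsic to the model. At suitable parameters, the Hamiltonian of Ref. [1] reaches the thermodynamic optimum at every temperature, and its generic many-site extension reaches every thermal-operation bound on an exciton yield. This answers the question of Ref. [13] in principle. Harmonicity, linear and weak coupling, and the absence of driving do not lower these bounds, even when imposed together.

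The constructions are demanding. The modes are undamped, and Results 1 and 3 require fine tuning and give no useful bound on the time. Result 3 may also need many modes. Result 2 is explicit, but its conservative constants certify high efficiency only for couplings far weaker, and times far longer, than those of Ref. [1].

Any tighter general bound for weakly coupled molecules must therefore use further information, such as the available time, the linewidths or the number of modes. Finding the optimal yield under those constraints is the natural next problem.

## Supplemental Information

### A. Upper bounds at all times

Let $H_0=H-VB$. Let $\rho_0$ and $\rho$ be the Gibbs states of $H_0$ and $H$, with partition functions $Z_0$ and $Z$. Completing the square in each eigenspace of $V$ gives

$$
\operatorname{tr}_Be^{-\beta(H-H_S)}=Z_B\,e^{\beta\Lambda V^2},
$$

where $Z_B$ is the partition function of the free modes. The Golden–Thompson inequality then gives $Z\le Z_0e^{\beta\Lambda}$.

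The interaction has zero expectation in each product eigenstate $|x\rangle$ of $H_0$. By Jensen's inequality, $\langle x|e^{-\beta H/2}|x\rangle\ge\langle x|e^{-\beta H_0/2}|x\rangle$. Hence

$$
\operatorname{tr}(\rho_0^{1/2}\rho^{1/2})\ge\sqrt{Z_0/Z}\ge e^{-\beta\Lambda/2},
$$

so $\|\rho_0^{1/2}-\rho^{1/2}\|_2^2\le\beta\Lambda$ in Hilbert–Schmidt norm. Since $U$ commutes with $\rho$,

$$
\|[U,\rho_0^{1/2}]\|_2\le2\sqrt{\beta\Lambda},\qquad \|U\rho_0U^\dagger-\rho_0\|_1\le4\sqrt{\beta\Lambda}. \tag{S1}
$$

*Proof of Result 3(a).* The Hamiltonian is real in the product basis, so $U$ is symmetric. Using a transpose for the second identity,

$$
\sqrt{T_{ji}\gamma_i}=\|P_jU\rho_0^{1/2}P_i\|_2,\qquad \sqrt{T_{ij}\gamma_j}=\|P_j\rho_0^{1/2}UP_i\|_2.
$$

These differ by at most $\|P_j[U,\rho_0^{1/2}]P_i\|_2$. Squaring, summing and using (S1) proves Eq. (6). This also proves necessity in Result 3(b). ∎

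*Proof of the upper bound in Result 1.* Take any sequence of environments and times with $\Gamma\to0$. Pass to a subsequence on which the reduced channels converge to a channel $\Phi$. By (S1), $\Phi$ preserves the Gibbs state.

Fix $s$ and put $K=e^{-iHs}-e^{-iH_0s}$. Duhamel's formula gives $\|K\rho_0^{1/2}\|_2\le|s|\Gamma$. Every initial state $\varrho=\rho_S\otimes\gamma_B$ obeys $\varrho\le\rho_0/\gamma_{\min}$. Together with (S1) and $\|K\|\le2$, this gives

$$
\operatorname{tr}(K^\dagger K\varrho)\le\frac{s^2\Gamma^2}{\gamma_{\min}},\qquad
\operatorname{tr}(K^\dagger K\,U\varrho U^\dagger)\le\frac{s^2\Gamma^2+16\sqrt{\beta\Lambda}}{\gamma_{\min}}.
$$

Thus $e^{-iHs}$ can be replaced by $e^{-iH_0s}$ on both the initial and the final state, with vanishing trace-norm error. Because $e^{-iHs}$ commutes with $U$, the channel $\Phi$ commutes with the free evolution of the sites.

Such two-level channels have a simple form [18]. Denote the upper and lower excitons by $|e\rangle$ and $|g\rangle$. Commutation with free evolution separates populations from coherence and forces $\rho_{eg}\mapsto c\rho_{eg}$. Gibbs preservation gives downward and upward probabilities $p$ and $qp$. Complete positivity gives $|c|^2\le(1-p)(1-qp)$.

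With a suitable choice of signs,

$$
|D\rangle=\sqrt u\,|e\rangle+\sqrt v\,|g\rangle,\qquad |A\rangle=-\sqrt v\,|e\rangle+\sqrt u\,|g\rangle.
$$

Therefore

$$
\langle A|\Phi(|D\rangle\langle D|)|A\rangle=2uv+p(u-v)(u-qv)-2uv\operatorname{Re}c\ \le\ P^\star. \tag{S2}
$$

∎

### B. A slightly detuned mode

Let $\Pi$ be a finite-rank projector and $h$ a Hermitian operator on its range. For any $Y=Y\Pi$ with range in the domain of $H$, Duhamel's formula gives

$$
\|e^{-i(H-E)t}\Pi-\Pi e^{-iht}\|\le2\|Y-\Pi\|+t\,\|(H-E)Y-Yh\|. \tag{S3}
$$

**Lemma 1.** Let $H=H_*+\eta W$, where $H_*$ is self-adjoint with compact resolvent and $W$ is symmetric and $H_*$-bounded. Let $\Pi$ be the eigenprojector of $H_*$ at energy $E$. For fixed $s>0$,

$$
e^{-i(H-E)s/\eta}\,\Pi\to\Pi e^{-is\Pi W\Pi}\qquad(\eta\to0).
$$

*Proof.* Put $R=(1-\Pi)(E-H_*)^{-1}$, $Y=\Pi+\eta RW\Pi$ and $h=\eta\Pi W\Pi$. Then

$$
(H-E)Y-Yh=\eta^2(WRW\Pi-RW\Pi W\Pi).
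$$

The operator in parentheses is bounded, so the right side of (S3) is $O(\eta)$. ∎

Let $X$ and $Z$ now denote Pauli matrices on a doublet, and set $h_m=\delta Z+\sqrt m\,X$.

**Lemma 2.** Let $\delta\in(0,1)$ be transcendental. For any angles $\phi_1,\dots,\phi_M$ there is an $s>0$ such that

$$
|e^{is\delta}-1|\le\delta,\qquad \|e^{-ish_m}-e^{-i\phi_mX}\|\le2\delta\quad(1\le m\le M).
$$

*Proof.* We first show that the numbers $\sqrt{\delta^2+m}$, $0\le m\le M$, are rationally independent. Suppose that $\sum_m c_m\sqrt{z+m}=0$ at $z=\delta^2$, with rational $c_m$ not all zero. The product of $\sum_m\pm c_m\sqrt{z+m}$ over all sign choices is a polynomial in $z$ with rational coefficients. It has a transcendental root, so it vanishes identically.

By analyticity, one factor then vanishes for all $z>-m_0$, where $m_0$ is the least index with $c_{m_0}\ne0$. This is impossible, because exactly one term of its derivative diverges as $z\downarrow-m_0$.

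Kronecker's theorem says that a linear flow with rationally independent frequencies is dense on the torus. We can therefore put $s\sqrt{\delta^2+m}$ within $\delta$ of $\phi_m$ modulo $2\pi$ for all $m\le M$, with $\phi_0=0$. Finally, the rotation axis of $h_m$ lies within $\delta$ of the $X$ axis. ∎

*Proof of attainability in Result 1.* In the exciton basis, $\sigma_z=C\tau_z+S\tau_x$ with $C=\Delta/\Omega$ and $S=J/\Omega$. Choose

$$
\kappa=2\eta/S,\qquad \nu=\Omega-2\eta\delta,\qquad t=s/\eta.
$$

Apply Lemma 1 with $H_*=\Omega(a^\dagger a+\tau_z/2)$ and $W=\sigma_z(a+a^\dagger)/S-2\delta a^\dagger a$. On the doublet $\{|e,m-1\rangle,|g,m\rangle\}$,

$$
\Pi W\Pi=h_m-2\delta(m-\tfrac12).
$$

The same formula holds on $|g,0\rangle$ with $m=0$ and $h_0=-\delta$. On each block the propagator is thus $e^{-i\nu t(m-1/2)}e^{-ish_m}+o(1)$. We let $\eta\to0$ along values with $\nu t\equiv\pi\pmod{2\pi}$.

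Fix $r\in[0,1]$ and use Lemma 2 with $\cos\phi_m=r^m$. These are the angles of the abstract optimal unitary in Ref. [9]. The limiting thermal weights are $(1-q)q^n$. Up to an error $O(\delta+q^M)$, the reduced channel has the form found in Sec. A, with

$$
p=1-\sum_{n\ge0}(1-q)q^nr^{2n+2}=\frac{1-r^2}{1-qr^2},
$$

$$
c=-\sum_{n\ge0}(1-q)q^nr^{2n+1}=-\sqrt{(1-p)(1-qp)}.
$$

The error is arbitrarily small, and $p$ covers $[0,1]$ as $r$ varies. Substitution in (S2) gives Eq. (3). ∎

### C. The two-phonon resonance

Here we prove Result 2. Write $H=H_*+W$ with $H_*=\nu(a^\dagger a+\tau_z)$ and $W=\frac\kappa2\sigma_z(a+a^\dagger)$. The eigenspaces of $H_*$ are the doublets $\{|e,n\rangle,|g,n+2\rangle\}$ and the single states $|g,0\rangle$ and $|g,1\rangle$. Their energies are spaced by $\nu$.

*Error of the effective dynamics.* Let $\Pi$ project on the eigenspace containing $|e,n\rangle$, or on the one containing $|g,n\rangle$. Define $E$ and $R$ as in Lemma 1, so that $\|R\|\le1/\nu$. Since $W$ changes phonon parity, $\Pi W\Pi=\Pi W(RW)^2\Pi=0$. Set $h=\Pi WRW\Pi$ and $Y=\Pi+Y_1+Y_2+Y_3$, where

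$$
Y_1=RW\Pi,\qquad Y_2=(RW)^2\Pi,\qquad Y_3=(RW)^3\Pi-R^2W\Pi h.
$$

Using $(H_*-E)R=-(1-\Pi)$, one finds

$$
(H-E)Y-Yh=WY_3-Y_2h-Y_3h.
$$

In these expressions $W$ acts only on states with at most $n+5$ phonons. Its norm there is at most $\nu\xi$, where $\xi=\lambda\sqrt{n+6}$. Hence

$$
\|Y_1\|\le\xi,\qquad\|Y_2\|\le\xi^2,\qquad\|Y_3\|\le2\xi^3,\qquad\|h\|\le\nu\xi^2.
$$

For $\xi\le1$, Eq. (S3) gives

$$
\|e^{-i(H-E)t}\Pi-\Pi e^{-iht}\|\le8\xi+5\nu t\,\xi^4. \tag{S4}
$$

For $\xi>1$ the same bound holds trivially.

*The effective dynamics.* On $\{|e,n\rangle,|g,n+2\rangle\}$, in units of $\kappa^2/4\nu$,

$$
h_{ee}=-C^2+S^2\left(n+1+\frac n3\right),\qquad h_{gg}=-C^2-S^2\left(n+2+\frac{n+3}3\right),
$$

$$
h_{eg}=-2CS\sqrt{(n+1)(n+2)}.
$$

With $x=n+3/2$, half the level splitting is $G\sqrt{x^2-w/4}$, where

$$
G=\frac{\lambda^2J}{4}\sqrt{C^2+\tfrac49S^2}.
$$

The time in Eq. (4) equals $\pi/G$. The transition probability under $h$ is therefore

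$$
p_n=w\,\frac{x^2-1/4}{x^2-w/4}\,\sin^2\!\left(\pi\sqrt{x^2-w/4}\right).
$$

Since $4x^2\ge9$, the fraction is at least $1-(1-8w/9)/(4x^2)$. Also,

$$
0\le x-\sqrt{x^2-w/4}\le \frac{w}{7.6\,x}.
$$

Because $x$ is a half-integer, the squared sine is at least $1-(\pi w/7.6x)^2\ge1-(8w/9)/(4x^2)$. Multiplying the two bounds gives $p_n\ge w[1-(2n+3)^{-2}]$.

Every thermal weight is at most $1/(\bar n+1)$, and $\sum_{n\ge0}(2n+3)^{-2}=\pi^2/8-1<1/4$. The thermal average therefore obeys

$$
\langle p_n\rangle\ge w\left[1-\frac1{4(\bar n+1)}\right]. \tag{S5}
$$

*Transfer between the sites.* Under the effective dynamics, the amplitude from $|D,n\rangle$ to $|A,n+2\rangle$ has modulus $u\sqrt{p_n}$. The exact amplitude differs from it by at most $\sqrt u+\sqrt v\le\sqrt2$ times the bound (S4). Minkowski's inequality gives

$$
\sqrt{P_{\rm acc}}\ge u\sqrt{\langle p_n\rangle}-8\sqrt2\,\lambda\sqrt{\bar n+6}-5\sqrt2\,\nu t\lambda^4\sqrt{\langle(n+6)^4\rangle}.
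$$

For a thermal mode,

$$
\langle(n+1)^4\rangle\le\langle(n+1)(n+2)(n+3)(n+4)\rangle=24(\bar n+1)^4.
$$

A second use of Minkowski's inequality gives $\langle(n+6)^4\rangle\le24(\bar n+6)^4$. Finally, $\nu t\lambda^2\le3\pi\Omega/J$ and $15\pi\sqrt{48}<330$. With (S5), this proves Eq. (5). ∎

### D. Resolving individual vibronic transitions

Let $H_R$ be the Hamiltonian (1) with $L$ register modes. Label its uncoupled states by $x=(i,\mathbf n)$, and call $i$ the *type* of $x$. Perturbative nonresonance arguments of the kind below were used for the control of the Rabi model in Ref. [19].

**Lemma 3.** Let the aggregate be generic and let $\mathcal L$ be a finite set of labels. There are frequencies arbitrarily close to any given positive ones, and arbitrarily small couplings, with the following properties. Each $x\in\mathcal L$ labels a simple eigenvalue $\mathcal E_x$ of $H_R$ and a real eigenvector $\psi_x$, both arbitrarily close to their uncoupled values. For all $x,y\in\mathcal L$ of different types:

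1. if $z\in\mathcal L$ and $\mathcal E_z+\mathcal E_y-\mathcal E_x$ is an eigenvalue of $H_R$, then $z=x$;
2. $\langle\psi_y|V|\psi_x\rangle\ne0$.

*Proof.* Exclude the frequency vectors for which $\boldsymbol\nu\cdot\mathbf k=E_i-E_j-E_{i'}+E_{j'}$ for some indices and some nonzero integer vector $\mathbf k$. They form a null set. The uncoupled spectrum is then simple and discrete.

The interaction is infinitesimally bounded relative to the uncoupled Hamiltonian. For small $\mathbf g$, all eigenvalues below any fixed cutoff therefore belong to finitely many simple analytic branches, with analytic eigenvectors [20].

It suffices to show, for almost every $\boldsymbol\nu$, that finitely many analytic functions of $\mathbf g$ are not identically zero. Almost every sufficiently small $\mathbf g$ then avoids all their zeros. Write $x=(i,\mathbf n)$ and $y=(j,\mathbf n')$ with $i\ne j$.

*Property 1.* Consider $\mathcal E_{z'}-\mathcal E_z-\mathcal E_y+\mathcal E_x$ with $z\ne x$. Only finitely many $z'$ have low enough energy to matter. If this function vanishes at $\mathbf g=0$, our choice of frequencies and genericity condition 1 force

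$$
z=(i,\mathbf n+\mathbf d),\qquad z'=(j,\mathbf n'+\mathbf d),\qquad \mathbf d\ne0.
$$

In second-order perturbation theory, the coefficient of $g_\ell^2$ in $\mathcal E_{(i,\mathbf n)}$ is $n_\ell\chi_i(\nu_\ell)$ plus a term independent of $\mathbf n$, where

$$
\chi_i(\nu)=\sum_{l\ne i}V_{il}^2\left[\frac1{E_i-E_l-\nu}+\frac1{E_i-E_l+\nu}\right].
$$

The coefficient of $g_\ell^2$ in our function is thus $d_\ell[\chi_j(\nu_\ell)-\chi_i(\nu_\ell)]$. The rational function $\chi_j-\chi_i$ has residue $2V_{ij}^2\ne0$ at $\nu=E_i-E_j$. So for any $\ell$ with $d_\ell\ne0$, the coefficient is nonzero for almost every $\nu_\ell$.

*Property 2.* Write $n'_\ell-n_\ell=\varsigma_\ell k_\ell$ with $k_\ell\ge0$ and $\varsigma_\ell=\pm1$, and put $\omega_\ell=\varsigma_\ell\nu_\ell$. We compute the coefficient of $\mathbf g^{\mathbf k}=\prod_\ell g_\ell^{k_\ell}$ in $\langle\psi_y|V|\psi_x\rangle$. For this purpose, normalize each eigenvector to have unit overlap with its uncoupled state.

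Each power of $g_\ell$ changes $n_\ell$ by at most one. Order $\mathbf g^{\mathbf m}$ of $\psi_x$ and order $\mathbf g^{\mathbf k-\mathbf m}$ of $\psi_y$ can therefore overlap only at the occupations $n_\ell+\varsigma_\ell m_\ell$. Lower orders cannot reach these occupations, so energy corrections drop out of the perturbation recursion there.

The bosonic square roots multiply to a positive factor independent of $\mathbf m$. Apart from this factor, the coefficient is

$$
\mathcal M(\boldsymbol\omega)=\sum_{0\le\mathbf m\le\mathbf k}\langle\alpha'_{\mathbf k-\mathbf m}|V|\alpha_{\mathbf m}\rangle.
$$

Here $\alpha_0=|i\rangle$ and $\alpha'_0=|j\rangle$. With $\mathbf 1_\ell$ the $\ell$th unit vector, the recursions are

$$
\alpha_{\mathbf m}=(E_i-H_S-\boldsymbol\omega\cdot\mathbf m)^{-1}V\sum_{\ell:\,m_\ell>0}\alpha_{\mathbf m-\mathbf 1_\ell},
$$

$$
\alpha'_{\mathbf m}=(E_j-H_S+\boldsymbol\omega\cdot\mathbf m)^{-1}V\sum_{\ell:\,m_\ell>0}\alpha'_{\mathbf m-\mathbf 1_\ell}.
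$$

Thus $\mathcal M$ is a rational function. To see that it is not identically zero, replace $\boldsymbol\omega$ by $\theta\boldsymbol\omega$ and let $\theta\to0$. We have

$$
\theta\,(E_i-H_S-\theta\boldsymbol\omega\cdot\mathbf m)^{-1}\to-\frac{P_i}{\boldsymbol\omega\cdot\mathbf m},
$$

and similarly, with the opposite sign, for $j$. Induction on $|\mathbf m|=\sum_\ell m_\ell$ gives

$$
\theta^{|\mathbf m|}\alpha_{\mathbf m}\to|i\rangle\prod_\ell\frac{(-V_{ii}/\omega_\ell)^{m_\ell}}{m_\ell!},\qquad
\theta^{|\mathbf m|}\alpha'_{\mathbf m}\to|j\rangle\prod_\ell\frac{(V_{jj}/\omega_\ell)^{m_\ell}}{m_\ell!}.
$$

By the binomial theorem,

$$
\theta^{|\mathbf k|}\mathcal M(\theta\boldsymbol\omega)\to V_{ji}\prod_\ell\frac1{k_\ell!}\left(\frac{V_{jj}-V_{ii}}{\omega_\ell}\right)^{k_\ell}.
$$

This is nonzero by genericity conditions 2 and 3. Hence $\mathcal M\ne0$ for almost every $\boldsymbol\nu$. ∎

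### E. Transfer in an aggregate

We now prove Result 3(c) and sufficiency in Result 3(b). Let $T$ be stochastic with $T\gamma=\gamma$, and put $F_{ji}=T_{ji}\gamma_i$.

The off-diagonal part of $F$ is a nonnegative flow with equal inflow and outflow at each level. It is therefore a finite sum of simple directed cycles $\mathcal C$ with weights $f_{\mathcal C}\ge0$, and $\sum_{\mathcal C\ni i}f_{\mathcal C}\le\gamma_i$. Under detailed balance we use only cycles of length two.

Fix a small $\epsilon>0$. The constants in $O(\epsilon)$ below depend only on $N$ and $\gamma$.

*Step 1: Energy shells.* Take $L$ register modes of frequency $\nu_0=\epsilon/\beta$, with mean occupation $\bar n_0=(e^\epsilon-1)^{-1}$. Let $e_i$ be an integer nearest to $E_i/\nu_0$. Shell $K$ consists of the labels with $e_i+|\mathbf n|=K$. Within a shell, uncoupled energies differ by at most $\nu_0$, and joint Gibbs weights differ by at most a factor $e^\epsilon$.

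Keep the shells with $|K-L\bar n_0|\le L^{2/3}$, and let $\mathcal L$ be their union. The Gibbs variance of $K$ grows linearly with $L$, so Chebyshev's inequality shows that the weight of $\mathcal L$ tends to one as $L\to\infty$.

Shell $K$ contains $Q(K-e_i)$ labels of type $i$, where $Q(m)=\binom{m+L-1}{m}$. Uniformly over the relevant $m$,

$$
\frac{Q(m+1)}{Q(m)}=\frac{m+L}{m+1}\to e^\epsilon.
$$

The fraction of type $i$ in each retained shell therefore tends to

$$
\frac{e^{-\epsilon e_i}}{\sum_je^{-\epsilon e_j}}\ge e^{-\epsilon}\gamma_i>(1-\epsilon)\gamma_i.
$$

Fix $L$ so large that $\mathcal L$ has weight at least $1-\epsilon$, and each retained shell has size $Q_K\ge1/\epsilon$ and at least $(1-\epsilon)\gamma_iQ_K$ labels of type $i$.

*Step 2: A permutation of labels.* In each retained shell and for each $\mathcal C$, form $\lfloor(1-\epsilon)f_{\mathcal C}Q_K\rfloor$ cycles of labels whose types follow $\mathcal C$. Step 1 provides enough labels to make all these cycles disjoint. Fixing the unused labels defines a permutation $\pi$ of $\mathcal L$.

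Weights within a shell are uniform up to a factor $1+O(\epsilon)$. For $i\ne j$, the labels of type $i$ that $\pi$ sends to type $j$ therefore have total Gibbs weight

$$
F_{ji}+O(\epsilon). \tag{S6}
$$

Under detailed balance, $\pi$ consists of disjoint exchanges. We treat that case first.

*Step 3: Coupling the register.* Apply Lemma 3 to $\mathcal L$. Choose the frequency changes and couplings so small that:

- the register's thermal distribution changes by at most $\epsilon$ in total variation;
- each normalized $\psi_x$ is within $\epsilon$ of $|x\rangle$;
- energies in a retained shell differ by at most $2\nu_0$;
- the register contributes at most $\epsilon^2/\beta^2$ to $\Gamma^2$.

The Hamiltonian $H_R$ is fixed from now on.

*Step 4: Transfer modes.* Order each exchanged pair $(x,y)$ so that $\Omega_{xy}=\mathcal E_x-\mathcal E_y>0$. Choose a transcendental $\delta\in(0,\epsilon)$. For each pair, add a mode $b_{xy}$ with frequency $\Omega_{xy}-2\eta\delta$ and coupling $\eta/\langle\psi_y|V|\psi_x\rangle$. The coupling is finite by property 2 of Lemma 3.

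For small $\eta$ the full Hamiltonian has the form (1). It equals $H_*+\eta W$, where

$$
H_*=H_R+\sum_{(x,y)}\Omega_{xy}b_{xy}^\dagger b_{xy},\qquad
W=\sum_{(x,y)}\left[\frac{V(b_{xy}+b_{xy}^\dagger)}{\langle\psi_y|V|\psi_x\rangle}-2\delta\,b_{xy}^\dagger b_{xy}\right].
$$

Consider $\psi_z$ with $z\in\mathcal L$, tensored with a Fock state of the transfer modes. A term of $W$ that changes the occupation of $b_{xy}$ conserves $H_*$ only if it changes the energy of $H_R$ by $\pm\Omega_{xy}$. By property 1, applied to both orderings of the pair, this happens only in the transitions $\psi_x\leftrightarrow\psi_y$.

The pairs are disjoint. On these states, $\Pi W\Pi$ therefore splits into one-dimensional blocks and doublets

$$
\{\psi_x\otimes|m-1\rangle,\ \psi_y\otimes|m\rangle\},\qquad m\ge1,
$$

with the other transfer modes as spectators. On each doublet it equals $h_m$ plus a constant.

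*Step 5: Readout.* Choose $M$ so that each transfer mode, taken individually at frequency $\Omega_{xy}$, has occupation below $M$ with probability at least $1-\epsilon$. Its vacuum probability is at most $\beta\Omega_{xy}\le2\epsilon$. Choose $s$ from Lemma 2 with $\phi_1=\dots=\phi_M=\pi/2$. This one value serves all pairs.

Set $t=s/\eta$ and let $\eta\to0$. Lemma 1 applies to each Fock state. The thermal distribution of the transfer modes converges in total variation, so the limit also holds after thermal averaging.

Each $\psi_z$ with $z\in\mathcal L$ is thus carried to $\psi_{\pi(z)}$ with probability $1-O(\epsilon)$. This error does not grow with the number of pairs, because only the one mode assigned to $z$ affects its outcome.

Combining this with Step 3 and (S6), and dividing by $\gamma_i$, gives the off-diagonal transfer probabilities $T_{ji}+O(\epsilon)$. The diagonal ones follow from normalization. The transfer modes contribute a vanishing amount to $\Gamma$ as $\eta\to0$. Letting $\epsilon\to0$ proves Result 3(b).

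*Step 6: One switch.* A cyclic shift $k\mapsto k+1$ is the product of the reflections $k\mapsto-k$ and $k\mapsto1-k$. Hence a general $\pi$ from Step 2 factors as $\pi_2\pi_1$, where each factor consists of disjoint exchanges. Exchanged labels belong to the same simple cycle, so they lie in one shell and have different types.

Provide a separate set of transfer modes for each factor, and keep the register coupled throughout. Run Steps 4 and 5 with the first set. Then turn its couplings off and those of the second set on. The second set is still thermal and uncorrelated with the rest, so Step 5 applies again with a further error $O(\epsilon)$. This proves Result 3(c). ∎

*Proof of the corollary.* Let $\mu_i$ be the initial populations and $\mathcal A$ the target set. Take any stochastic $T$ with $T\gamma=\gamma$. Let $o_i$ be $\gamma_i$ times the probability that level $i$ crosses between $\mathcal A$ and its complement. The yield is

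$$
\sum_{i\in\mathcal A}\mu_i-\sum_{i\in\mathcal A}\frac{\mu_io_i}{\gamma_i}+\sum_{i\notin\mathcal A}\frac{\mu_io_i}{\gamma_i},
$$

and stationarity gives $\sum_{i\in\mathcal A}o_i=\sum_{i\notin\mathcal A}o_i=:f$.

If $f=0$, the identity matrix has the same yield. Otherwise, set $F'_{ji}=o_io_j/f$ for $i$ and $j$ on opposite sides, $F'_{ii}=\gamma_i-o_i$, and all other entries to zero. Then $T'_{ji}=F'_{ji}/\gamma_i$ is stochastic, obeys detailed balance, and has the same $o_i$. It therefore has the same yield as $T$, and it is attainable by Result 3(b). ∎
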